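\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\thh}{thh}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\sh}{sh}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\sm}{\wedge}
\newcommand{\un}{{\underline n}}
\newcommand{\um}{{\underline m}}

\title[B\"okstedt's $\THH$ as a cyclic bar construction]{B\"okstedt's topological Hochschild homology as a cyclic bar construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

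\begin{document}

\begin{abstract}
Dotto, Malkiewich, Patchkoria, Sagave and Woo proved that the cyclic bar construction on a flat orthogonal ring spectrum $A$ and B\"okstedt's $\THH(A)$ are equivalent as cyclotomic spectra. We give a simpler proof. The zero-simplices of B\"okstedt's construction form a ring spectrum equivalent to $A$, and the cyclic bar construction on a flat replacement of this ring maps directly to $\THH(A)$ by a stable equivalence of cyclotomic spectra.
\end{abstract}
\maketitle

\section{Introduction}

Topological cyclic homology is built from the cyclotomic structure on topological Hochschild homology \cite{BHM93}. For an orthogonal ring spectrum $A$, this structure has two point-set models. B\"okstedt's $\THH(A)$ is assembled from spaces of maps out of spheres, and its cyclotomic structure restricts an equivariant map to fixed points \cite{BHM93,HM97,BM12}. The cyclic bar construction $\Bcy(A)$ is assembled from smash powers of $A$, and its cyclotomic structure inverts the diagonal $Y\to\Phi^{C_r}(Y^{\sm r})$ \cite{ABG18,Sto11,BDS16}.

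Dotto, Malkiewich, Patchkoria, Sagave and Woo showed that the two models agree. Their main theorem \cite[Theorem 1.1]{DMPSW} is part (ii) of the following result. Part (i) is a comparison that needs no third model.

\begin{theorem}\label{thm:main}
Let $A$ be a flat orthogonal ring spectrum.
\begin{enumerate}[(i)]
\item There is a flat orthogonal ring spectrum $A'$, functorial in $A$, with natural stable equivalences of cyclotomic spectra
\[ \Bcy(A)\leftarrow \Bcy(A')\to\THH(A). \]
\item The natural maps
\[ \Bcy(A)\to\thh(\sh A)\leftarrow\THH(A) \]
are stable equivalences of cyclotomic spectra.
\end{enumerate}
\end{theorem}

The underlying spectra were first compared by Shipley \cite{Shi00}, with a correction by Patchkoria and Sagave \cite{PS16}. The individual simplicial degrees were compared equivariantly in \cite{ABG16}. Nikolaus and Scholze \cite[III.4--III.6]{NS18} identify the B\"okstedt construction with the derived smash product and compare $\THH(A)$ with their $\infty$-categorical model. To our knowledge, \cite{DMPSW} contains the only earlier proof of the cyclotomic comparison with $\Bcy(A)$. It uses the stable homotopy theory of bispectra, a telescope argument in several variables, Reedy and equivariant-diagram cofibrant replacements, and the theorem of \cite{DMPR} that shifts preserve flatness. Our proof of (i) uses none of these. Part (ii) needs the flatness of shifts, which already enters the definition of the cyclotomic structure on its middle term, and we prove it directly.

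The idea is to regard the spectrum of zero-simplices
\[ D=\THH_0(A)=\hocolim_{\cI}\Omega^n\Sigma^\infty A_n \]
as a ring spectrum. It is equivalent to $A$, and smashing maps together defines a cyclic map $\mu\colon \Bcy_\bullet(D)\to\THH_\bullet(A)$. After a flat replacement of $D$, this is a degreewise equivalence, because derived smash products commute with loops and homotopy colimits. It respects the cyclotomic structures because $f\sm\dots\sm f$ restricts to $f$ on fixed points.

The map $\mu$ is a spectrum-level version of the map from the cyclic bar construction on the monoid $\hocolim_{\cI}\Omega^nA_n$ that enters the construction of trace maps \cite{BHM93,Schl04}. The observation about $f\sm\dots\sm f$ comes from that setting. The spectrum $D$ is Shipley's detection functor applied to $A$, and its comparison with $A$ through shifts is also hers \cite[\S 3.1]{Shi00}. We take the definitions of $\thh(E)$ and of its structure maps from \cite{DMPSW}, but use no result of that paper.

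\subsection{Organization}
Section~\ref{sec:flat} contains non-equivariant background. In Section~\ref{sec:thh} we construct $\mu$ and prove the degreewise equivalences. Section~\ref{sec:fixed} recalls the equivariant foundations, which are also inputs to \cite{DMPSW}. We prove Theorem~\ref{thm:main}(i) in Section~\ref{sec:cyc} and deduce (ii) in Section~\ref{sec:shift}.

\subsection{Notation and conventions}
Spaces are compactly generated weak Hausdorff, and an \emph{$h$-cofibration} of spaces is a map with the unbased homotopy extension property. A \emph{spectrum} is an orthogonal spectrum, that is, a based continuous functor on the category $\cL_S$ of finite-dimensional inner product spaces. Here $\cL_S(V,W)$ is the Thom space of pairs $(\varphi,w)$, where $\varphi\colon V\to W$ is an isometric embedding and $w\perp\varphi(V)$. We put $F_V=\cL_S(V,-)$, $X_n=X(\R^n)$ and $\sh^nX=X(\R^n\oplus-)$.

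The category $\cI$ consists of the sets $\mathbf n=\{1,\dots,n\}$, $n\geq0$, and injections, and $\cN$ is its subcategory of standard inclusions. Homotopy colimits are based and are formed levelwise by the Bousfield--Kan formula. We write their points as $(\sigma,z)$, where $\sigma$ is a point of a simplex $c_0\to\dots\to c_p$ of the nerve and $z$ lies in the value of the diagram at $c_0$.

\section{Flat spectra and homotopy colimits}\label{sec:flat}

A \emph{flat cofibration} is a retract of a relative cell complex with cells
\[ F_V/H\sm(\partial D^k\to D^k)_+,\qquad H\leq O(V)\text{ closed}. \]
A spectrum or ring spectrum $X$ is \emph{flat} if $*\to X$ is a flat cofibration. We use the following standard facts.

\begin{enumerate}[(S1)]
\item Flat cofibrations and stable equivalences belong to a monoidal model structure, and smashing with a flat spectrum preserves stable equivalences \cite[1.3.10, 1.3.11]{Sto11}. Spectra and ring spectra have functorial flat replacements, for instance their projective cofibrant replacements \cite[9.2, 12.1]{MMSS}.
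\item A map $X\sm S^n\to Y$ is a stable equivalence if and only if its adjoint $X\to\Omega^nY$ is. The canonical map $X\sm S^n\to\sh^nX$ is always a stable equivalence \cite[3.1.25]{Sch18}.
\item For any $\mathcal C$-diagram of spectra $Z$, the skeleton filtration and \cite[7.4]{MMSS} give a natural convergent spectral sequence
\[ H_p(\mathcal C;\pi_jZ)\Longrightarrow\pi_{p+j}\hocolim_{\mathcal C}Z. \]
So homotopy colimits preserve objectwise stable equivalences. By the same filtration, a homotopy colimit of flat spectra is flat.
\item Call a simplicial spectrum \emph{good} if its degeneracies are $h$-cofibrations in every level. A degreewise stable equivalence between good simplicial spectra realizes to a stable equivalence.
\end{enumerate}

The next lemma is a stable form of \cite[Proposition 2.2.9]{Shi00}, which goes back to J.~Smith.

\begin{lemma}\label{lem:telescope}
If a map of $\cI$-diagrams of spectra induces an isomorphism on $\colim_{\cN}\pi_*$, then it induces a stable equivalence on $\hocolim_{\cI}$.
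\end{lemma}

\begin{proof}
Apply (S3) to the mapping cone. It suffices to show that $H_*(\cI;M)=0$ for every diagram of abelian groups $M$ with $\colim_{\cN}M=0$. The standard inclusions $\eta\colon\mathbf n\to\mathbf n\sqcup\mathbf m$ are natural in $\mathbf n$. Their prism operator is a chain homotopy from the identity of $C_*(\cI;M)$ to the map $(\sigma,x)\mapsto(\sigma\sqcup\mathbf m,\eta_*x)$. A cycle has finitely many coefficients $x$, so this map sends it to zero for large $m$.
\end{proof}

\section{Topological Hochschild homology and its zero-simplices}\label{sec:thh}

A \emph{ring bispectrum} $E$ is a monoid in the category of symmetric spectrum objects in spectra. Thus it has spectra $E^n$ with $\Sigma_n$-actions, structure maps $E^n\sm S^1\to E^{n+1}$, products $E^m\sm E^n\to E^{m+n}$ and a unit $\mathbb S\to E^0$. We call $E$ \emph{levelwise flat} if each $E^n$ is flat. A ring spectrum $A$ gives two ring bispectra,
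\[ (\Sigma^\infty A)^n=\Sigma^\infty A_n\qquad\text{and}\qquad(\sh A)^n=\sh^nA, \]
and its structure maps give a morphism $\Sigma^\infty A\to\sh A$. If $A$ is flat, the spaces $A_n$ are cofibrant, so $\Sigma^\infty A$ is levelwise flat.

For $\un=(\mathbf n_0,\dots,\mathbf n_q)$, put $S^{\un}=S^{n_0}\sm\dots\sm S^{n_q}$, $E^{\un}=E^{n_0}\sm\dots\sm E^{n_q}$ and $\Omega^{\un}=\Map(S^{\un},-)$. Define
\[ \thh_q(E)=\hocolim_{\un\in\cI^{q+1}}\Omega^{\un}E^{\un}. \]
A morphism $\alpha\colon\un\to\um$ acts by smashing a map with the complementary sphere $S^{\um-\alpha}$ and composing with the structure map $E^{\un}\sm S^{\um-\alpha}\to E^{\um}$.

To describe the cyclic structure, consider the ring spectrum $R=\bigvee_nE^n$, for which $\Bcy_q(R)=R^{\sm(q+1)}=\bigvee_{\un}E^{\un}$. A face, degeneracy or rotation $\theta$ acts on the categories $\cI^{q+1}$ by concatenating neighbours, inserting $\mathbf 0$ or rotating. It determines a permutation of coordinates $\theta_S\colon S^{\un}\to S^{\theta\un}$, and its action on $\Bcy_\bullet(R)$ restricts to a map $\theta_R\colon E^{\un}\to E^{\theta\un}$. Then
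\begin{equation}\label{eq:operators}
\theta(\sigma,f)=(\theta\sigma,\ \theta_R\circ f\circ\theta_S^{-1}).
\end{equation}
The realization is denoted $\thh(E)$, and B\"okstedt's model is $\THH(A)=\thh(\Sigma^\infty A)$. The maps in Theorem~\ref{thm:main}(ii) come from the objects $(\mathbf 0,\dots,\mathbf 0)$ and from $\Sigma^\infty A\to\sh A$.

Write $DE=\thh_0(E)$. Smash products commute with wedges and realization, so $(DE)^{\sm(q+1)}$ is isomorphic to the homotopy colimit over $\cI^{q+1}$ of the spectra $\Omega^{n_0}E^{n_0}\sm\dots\sm\Omega^{n_q}E^{n_q}$. Hence there is a natural map $\mu\colon(DE)^{\sm(q+1)}\to\thh_q(E)$ given by
\begin{equation}\label{eq:mu}
\mu\big((\sigma_0,f_0)\sm\dots\sm(\sigma_q,f_q)\big)=\big((\sigma_0,\dots,\sigma_q),\ f_0\sm\dots\sm f_q\big).
\end{equation}
Concatenation in $\cI$ is strictly associative and unital. Therefore $d_0\mu\colon DE\sm DE\to DE$ makes $DE$ a ring spectrum, and the inclusion $E^0\to DE$ is a ring map. On the right side of \eqref{eq:mu}, the operators \eqref{eq:operators} multiply two neighbouring factors, insert the unit or rotate the factors. So $\mu$ is a map of cyclic spectra
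\[ \mu\colon\Bcy_\bullet(DE)\to\thh_\bullet(E). \]

\begin{proposition}\label{prop:degreewise}
Let $E$ be levelwise flat, and let $u\colon C\to DE$ be a stable equivalence from a flat spectrum. Then $\mu\circ u^{\sm(q+1)}\colon C^{\sm(q+1)}\to\thh_q(E)$ is a stable equivalence.
\end{proposition}

\begin{proof}
Let $Q$ be a flat replacement functor for spectra. The maps $C\leftarrow QC\to QDE$ are stable equivalences of flat spectra over $DE$. By (S1), the claim is therefore independent of the choice of $(C,u)$. By (S3) we may take $C=\hocolim_{\cI}X^n$, where $X^n=Q\Omega^nE^n$. The map is then the homotopy colimit of the maps
\[ X^{n_0}\sm\dots\sm X^{n_q}\to\Omega^{\un}E^{\un}. \]
Each is adjoint to the smash product of the maps $X^{n_i}\sm S^{n_i}\to E^{n_i}$, which are stable equivalences of flat spectra by (S2). The claim follows from (S1)--(S3).
\end{proof}

\begin{proposition}\label{prop:zero-simplices}
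For every ring spectrum $A$, the ring maps
\[ A\to D(\sh A)\leftarrow D(\Sigma^\infty A) \]
are stable equivalences.
\end{proposition}

\begin{proof}
The first map factors as $A\to A\sm B\cI_+\to D(\sh A)$. The space $B\cI$ is contractible, and the second factor is the homotopy colimit of the stable equivalences $A\to\Omega^n\sh^nA$.

For the other map, fix $l$. As $n$ varies, the maps $A_n\sm S^l\to A_{n+l}$ form the stable equivalence $A\sm S^l\to\sh^lA$, up to exchanging the two summands. So
\[ \colim_n\pi_{k+l}\Omega^n(A_n\sm S^l)\to\colim_n\pi_{k+l}\Omega^nA_{n+l} \]
is an isomorphism whenever $k+l\geq0$. Taking the colimit over $l$ and exchanging the colimits gives the hypothesis of Lemma~\ref{lem:telescope}.
\end{proof}

\section{Geometric fixed points and the diagonal}\label{sec:fixed}

This section recalls the equivariant facts behind the cyclotomic structure on $\Bcy$, in a notation suited to computing with points.

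A spectrum $X$ with $C_r$-action is evaluated on a $C_r$-representation $V$ with the diagonal action. Its geometric fixed point spectrum $\Phi^{C_r}X$ is the universal spectrum with maps
\[ X(V)^{C_r}\to(\Phi^{C_r}X)(V^{C_r}),\qquad x\mapsto[x], \]
that are natural for the morphisms in $\cL_S(V,W)^{C_r}$ \cite[V.4]{MM02}. For an $S^1$-spectrum one may equally let $V$ range over $S^1$-representations \cite[3.1.46]{BDS16}.

Let $C_r$ permute the summands of $U^r=U\oplus\dots\oplus U$ cyclically. We identify $U$ with $(U^r)^{C_r}$ by $u\mapsto(u,\dots,u)$. For this to be an isometry, $V^{C_r}$ is understood to carry the inner product of $V$ divided by $r$. This normalization is usually left implicit in constructing the diagonal. It is compatible with iterated fixed points and does not affect homotopy groups.

Define a spectrum $\phi^rX$ by $(\phi^rX)(U)=X(U^r)^{C_r}$. Multiples of the regular representation are cofinal, so $\pi_*\phi^rX$ are the geometric homotopy groups of $X$. Taking classes gives a map $\phi^rX\to\Phi^{C_r}X$.

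\begin{enumerate}[(G1)]
\item The functor $\phi^r$ sends equivariant stable equivalences to stable equivalences, and $\phi^rX\to\Phi^{C_r}X$ is a stable equivalence for cofibrant $X$ \cite[V.4.12]{MM02}, \cite[\S3]{BM15}. So for any $X$ this map models $\mathbb L\Phi^{C_r}X\to\Phi^{C_r}X$. For every representation $W$, the evaluation $(\Omega^WX)\sm S^W\to X$ is an equivariant stable equivalence \cite[3.1.25]{Sch18}.
\item For flat $Y$, the diagonal $\delta_r\colon Y\to\Phi^{C_r}(Y^{\sm r})$, $y\mapsto[y^{\sm r}]$, is an isomorphism, and $\phi^r(Y^{\sm r})\to\Phi^{C_r}(Y^{\sm r})$ is a stable equivalence. The $r$-th smash power of a flat cofibration between flat spectra is a $C_r$-flat cofibration, hence an equivariant $h$-cofibration at every representation. See \cite[3.4.23, 3.4.25, 3.4.26]{Sto11} and \cite[3.2.14, 3.2.16, 4.5.14]{BDS16}.
\end{enumerate}

Let $\rho_r\colon S^1\to S^1/C_r$ be the root isomorphism. A \emph{pre-cyclotomic spectrum} is an $S^1$-spectrum $T$ with $S^1$-maps $c_r\colon\rho_r^*\Phi^{C_r}T\to T$, $r\geq1$, that are \emph{transitive}: $c_{rs}[x]=c_r[c_s[x]]$ for $C_{rs}$-fixed $x$. This is the usual compatibility square, since the iteration map of \cite[Proposition 2.6]{BM15} is $[x]\mapsto[[x]]$. As in \cite{DMPSW}, we call $T$ \emph{cyclotomic} if the maps $\mathbb L\Phi^{C_r}T\to T$ are stable equivalences of underlying spectra. By (G1), this says that the maps $\phi^rT\to T$ are stable equivalences.

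Write $\sd_r$ for edgewise subdivision, so that $(\sd_rX)_q=X_{r(q+1)-1}$.

\begin{enumerate}[(G1)]
\setcounter{enumi}{2}
\item For a cyclic spectrum $X_\bullet$, the spectra $\Phi^{C_r}\sd_rX_\bullet$ form a cyclic spectrum, and the subdivision homeomorphisms induce a natural $S^1$-isomorphism $|\Phi^{C_r}\sd_rX_\bullet|\cong\rho_r^*\Phi^{C_r}|X_\bullet|$. Under it, transitive cyclic maps $\Phi^{C_r}\sd_rX_\bullet\to X_\bullet$ realize to a pre-cyclotomic structure \cite[Proposition 4.1 and proof of Theorem 4.6]{Mal17}.
\item For every ring spectrum $R$, the diagonals form a cyclic map $\Bcy_\bullet(R)\to\Phi^{C_r}\sd_r\Bcy_\bullet(R)$; see the proofs of \cite[Theorem 4.6]{ABG18} and \cite[Theorem 4.6]{Mal17}.
\end{enumerate}

For flat $Y$ put $\epsilon_r=\delta_r^{-1}$, so that
\begin{equation}\label{eq:epsilon}
\epsilon_r[y^{\sm r}]=y.
\end{equation}
This map is natural in flat spectra. It also satisfies
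\begin{equation}\label{eq:epsilon-rules}
\epsilon_r[x\sm t^{\sm r}]=\epsilon_r[x]\sm t\qquad\text{and}\qquad\epsilon_{rs}[x]=\epsilon_r[\epsilon_s[x]].
\end{equation}
In the first formula $t\in S^k$, and the left side uses $Y\sm S^k$. The second is read in $\Bcy_\bullet(R)$ for a flat ring spectrum $R$. In both formulas each side depends only on $[x]$. By (G2) we may therefore take $x$ to be a smash power of a point, where \eqref{eq:epsilon} applies. By (G3) and (G4), the $\epsilon_r$ define a natural pre-cyclotomic structure on $\Bcy(R)$ for flat $R$. It is the structure of \cite{ABG18}.

\section{Comparison of cyclotomic structures}\label{sec:cyc}

In this section $E$ is a levelwise flat ring bispectrum. We first write down the cyclotomic structure on $\thh(E)$. For $\THH(A)$, the only case needed in Theorem~\ref{thm:main}(i), it is classical \cite{HM97}, \cite[Theorem 4.9]{BM12}. We verify it for all $E$, which takes no longer.

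The $C_r$-fixed subcategory of $\cI^{r(q+1)}$ is the diagonal copy of $\cI^{q+1}$, and fixed points commute with realization. Therefore
\begin{equation}\label{eq:fixed}
(\sd_r\thh_\bullet(E))_q(V)^{C_r}=\hocolim_{\un\in\cI^{q+1}}\Map^{C_r}\big((S^{\un})^{\sm r},(E^{\un})^{\sm r}(V)\big).
\end{equation}
Define $\gamma_r\colon\Phi^{C_r}\sd_r\thh_\bullet(E)\to\thh_\bullet(E)$ by
\begin{equation}\label{eq:gamma}
\gamma_r[\sigma,f]=\big(\sigma,\ t\mapsto\epsilon_r[f(t^{\sm r})]\big).
\end{equation}
This is the structure map of \cite[\S5]{DMPSW}, written on points. For a suspension spectrum $\Sigma^\infty K$, the map $\epsilon_r$ is given by the identification $(K^{\sm r}\sm S^V)^{C_r}=K\sm S^{V^{C_r}}$, since that identification satisfies \eqref{eq:epsilon}. So for $E=\Sigma^\infty A$, formula \eqref{eq:gamma} is the classical restriction to fixed points.

\begin{lemma}\label{lem:precyclotomic}
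The maps $\gamma_r$ are well defined and give a pre-cyclotomic structure on $\thh(E)$ that is natural in $E$.
\end{lemma}

\begin{proof}
Formula \eqref{eq:gamma} respects the morphisms of $\cI^{q+1}$ by the naturality of $\epsilon_r$ and the first rule in \eqref{eq:epsilon-rules}. It is continuous, and natural in $V$ and $E$.

Let $\theta$ be a face, degeneracy or rotation, and let $\theta'$ be the corresponding operator of the subdivision. On the diagonal of the indexing category, $\theta'$ restricts to $\theta$. On spheres, $\theta'_S(t^{\sm r})=(\theta_St)^{\sm r}$. By (G4) for the flat ring spectrum $R=\bigvee_nE^n$, we have $\epsilon_r[\theta'_Rx]=\theta_R\epsilon_r[x]$. So $\gamma_r$ is cyclic by \eqref{eq:operators}. Transitivity follows from $(t^{\sm r})^{\sm s}=t^{\sm rs}$ and the second rule in \eqref{eq:epsilon-rules}. Now apply (G3).
\end{proof}

The next lemma is the usual point-set check. Its proof is modelled on the corresponding arguments in \cite{DMPSW} and \cite[Lemma 6.17]{LRRV17}.

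\begin{lemma}\label{lem:good}
Let $X_\bullet$ be $\thh_\bullet(E)$, or $\Bcy_\bullet(R)$ for a flat ring spectrum $R$. Then $\phi^r\sd_rX_\bullet$ is good for all $r\geq1$. In particular, $X_\bullet$ is good.
\end{lemma}

\begin{proof}
The unit of a flat ring spectrum $R\neq*$ is a flat cofibration. To see this, write $R$ as a retract of a cell complex. The point $1\in R_0$ is not the basepoint, so it lies in the interior of a cell with $V=0$. Subdivide this cell to make $1$ a $0$-cell, and attach that $0$-cell first. Then $\mathbb S\to R$ is a retract of a relative cell complex.

If $R=*$, respectively $E^0=*$, then $X_\bullet=*$. Otherwise, by (S1), inserting a unit into $R^{\sm(q+1)}$ or $E^{\un}$ is a flat cofibration of flat spectra. By (G2), its $r$-th smash power is an equivariant $h$-cofibration at each $V$, and so is $*\to(E^{\un})^{\sm r}(V)$. Taking fixed points settles the case of $\Bcy_\bullet(R)$.

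For a compact based $C_r$-space $K$, the functor $\Map^{C_r}(K,-)$ sends equivariant $h$-cofibrations of based spaces to $h$-cofibrations. Indeed, an equivariant NDR structure $(u,h_t)$ induces the NDR structure $(f\mapsto\max uf,\ f\mapsto h_tf)$. Let $Z_q$ denote the diagram in \eqref{eq:fixed}. We conclude that its values are well-based and that the maps $Z_q(\un)\to Z_{q+1}(s_i\un)$ are $h$-cofibrations.

The functor $s_i\colon\cI^{q+1}\to\cI^{q+2}$ is an embedding. Hence $\hocolim Z_{q+1}$ is obtained from $\hocolim Z_q$ by attaching, for each nondegenerate $p$-simplex with source $\um$, a copy of $\Delta^p\times Z_{q+1}(\um)$ along
\[ \partial\Delta^p\times Z_{q+1}(\um)\ \cup\ \Delta^p\times Z'. \]
Here $Z'=Z_q(\un)$ if the simplex is the image under $s_i$ of a simplex with source $\un$, and $Z'=*$ otherwise. Each attachment is along an $h$-cofibration, which proves the lemma.
\end{proof}

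\begin{proposition}\label{prop:cyclotomic}
The pre-cyclotomic spectra $\thh(E)$, and $\Bcy(R)$ for flat $R$, are cyclotomic.
\end{proposition}

\begin{proof}
The map $\phi^r|X_\bullet|\to|X_\bullet|$ is the realization of $\phi^r\sd_rX_\bullet\to X_\bullet$. By Lemma~\ref{lem:good} and (S4), we may argue in each simplicial degree. For $\Bcy(R)$ the claim is then (G2). For $\thh(E)$, put $Y=E^{\un}$ and $S^W=(S^{\un})^{\sm r}$. By \eqref{eq:fixed} and \eqref{eq:gamma}, the map in degree $q$ is the homotopy colimit of the adjoints of
\[ \phi^r(\Omega^WY^{\sm r})\sm S^{\un}\cong\phi^r\big((\Omega^WY^{\sm r})\sm S^W\big)\to\phi^r(Y^{\sm r})\to Y. \]
The two arrows are stable equivalences by (G1) and (G2). Now use (S2) and (S3).
\end{proof}

We can now make the comparison.

\begin{theorem}\label{thm:mu}
Let $C$ be a flat ring spectrum, and let $u\colon C\to DE$ be a ring map that is a stable equivalence. Then $\nu=\mu\circ\Bcy_\bullet(u)$ realizes to a stable equivalence of cyclotomic spectra $\Bcy(C)\to\thh(E)$.
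\end{theorem}

\begin{proof}
Source and target are cyclotomic by Proposition~\ref{prop:cyclotomic}. The map is a stable equivalence by Proposition~\ref{prop:degreewise}, Lemma~\ref{lem:good} and (S4).

Let $x=x_0\sm\dots\sm x_q$ with $x_i\in C(U_i)$, and write $\nu(x)=(\sigma,f)$ as in \eqref{eq:mu}. By the same formula, $\nu(x^{\sm r})$ is the point $(\sigma,f^{\sm r})$ of \eqref{eq:fixed}. So \eqref{eq:gamma} and \eqref{eq:epsilon} give
\[ \gamma_r[\nu(x^{\sm r})]=\big(\sigma,\ t\mapsto\epsilon_r[f(t)^{\sm r}]\big)=(\sigma,f)=\nu(x). \]
A map of spectra out of $C^{\sm(q+1)}$ is determined by its values on such points $x$. Hence $\gamma_r\circ\Phi^{C_r}(\sd_r\nu)\circ\delta_r=\nu$, that is, $\gamma_r\circ\Phi^{C_r}(\sd_r\nu)=\nu\circ\epsilon_r$. By the naturality in (G3), the realization of $\nu$ commutes with the structure maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
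Form the homotopy pullback of ring spectra
\[ P=A\times_{D(\sh A)}\Map\big([0,1]_+,D(\sh A)\big)\times_{D(\sh A)}D(\Sigma^\infty A), \]
and let $A'\to P$ be its functorial flat replacement as a ring spectrum. By Proposition~\ref{prop:zero-simplices} and the long exact sequences of homotopy groups, the ring maps $A\leftarrow A'\to D(\Sigma^\infty A)$ are stable equivalences. The first induces a map of cyclotomic spectra $\Bcy(A')\to\Bcy(A)$, which is a stable equivalence by (S1), Lemma~\ref{lem:good} and (S4). For the second, apply Theorem~\ref{thm:mu} with $E=\Sigma^\infty A$.
\end{proof}

\section{Comparison with the shift model}\label{sec:shift}

To apply Theorem~\ref{thm:mu} to $\sh A$, we need this bispectrum to be levelwise flat. That result is due to Dotto, Moi, Patchkoria and Reeh \cite[Appendix A.2]{DMPR}. We prove it by exhibiting the cells.

\begin{lemma}\label{lem:shift}
Shifts of flat spectra are flat.
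\end{lemma}

\begin{proof}
The functor $\sh^1$ preserves colimits and smash products with spaces, so it suffices to show that $(\sh^1F_V)/H$ is flat. As $\sh^1F_0=\Sigma^\infty S^1$, we may assume $V\neq0$. Let $K\subset\sh^1F_V$ consist of the basepoint and the pairs $(\varphi\colon V\to\R\oplus W,\,w)$ with $(1,0)\in\varphi(V)$. Restricting $\varphi$ to the orthogonal complement of $\varphi^{-1}(1,0)$ gives $K\cong F_{V'}\sm_{O(V')}O(V)_+$, where $V'\subset V$ is a hyperplane.

For $u$ in the unit disc $D(V)$, the isometric embedding
\[ \iota_u\colon V\to\R\oplus V,\qquad v\mapsto\big(\langle u,v\rangle,\ (1-uu^*)^{1/2}v\big) \]
has the unit normal $\ell_u=(\sqrt{1-|u|^2},-u)$. The assignment $(u,t)\mapsto(\iota_u,t\ell_u)$ is adjoint to an $O(V)$-equivariant map
\[ \chi\colon F_V\sm D(V)_+\sm S^1\to\sh^1F_V, \]
which carries $F_V\sm S(V)_+\sm S^1$ into $K$.

If $(1,0)\notin\varphi(V)$, then $u=\varphi^*(1,0)$ has norm less than $1$, so $1-uu^*$ is invertible. Polar decomposition gives a unique isometric embedding $\psi\colon V\to W$ with $\varphi=(1\oplus\psi)\iota_u$. The orthogonal complement of $\varphi(V)$ is then the direct sum of $\psi(V)^\perp$ and the line through $(1\oplus\psi)\ell_u$. So $\chi$ maps the complement of $F_V\sm S(V)_+\sm S^1$ bijectively onto the complement of $K$. All levels are compact Hausdorff, so $\sh^1F_V$ is the resulting pushout.

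Passing to orbits, $(\sh^1F_V)/H$ is obtained from $F_{V'}\sm_{O(V')}(O(V)/H)_+$ by a cobase change of $F_V\sm_H(S(V)\to D(V))_+\sm S^1$. By Illman's theorem \cite{Ill83}, $O(V)/H$ is an $O(V')$-CW complex and $(D(V),S(V))$ is a relative $H$-CW complex. Hence the first spectrum is flat and the attached map is a flat cofibration.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:shift}, the results of Section~\ref{sec:cyc} apply to $E=\sh A$. The map $\Bcy(A)\to\thh(\sh A)$ is the map of Theorem~\ref{thm:mu} for the stable equivalence $A\to D(\sh A)$ of Proposition~\ref{prop:zero-simplices}.

The map $\THH(A)\to\thh(\sh A)$ commutes with the structure maps by Lemma~\ref{lem:precyclotomic}. Its composite with the stable equivalence $\Bcy(A')\to\THH(A)$ is the map of Theorem~\ref{thm:mu} for the stable equivalence $A'\to D(\Sigma^\infty A)\to D(\sh A)$. So it is a stable equivalence as well.
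\end{proof}

\end{document}
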